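# Quota-guided attack of random K-core: Large-degree optimum and the best possible local algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attack set of a graph is a set of vertices whose deletion leaves no $K$-core. We study regular random and Erdős–Rényi graphs of large degree $D$ in the window $K\sim\kappa\ln D$, where the answer depends nontrivially on $K$. We prove that a minimum attack spares a fraction $(1+o(1))(K/D)e^{y}$ of the vertices, where $\sinh y-y=1/\kappa$. We then give a linear-time quota-guided attack (QGA) and prove that, to leading order, no local algorithm spares more. This class includes message-passing decimation with any bounded number of steps. QGA spares a constant factor more vertices than CoreHD for every $\kappa$, and it beats even the ground state of the cycle-tree packing model for $\kappa\ge 2/3$. All results are analytical.

Key words: K-core collapse, degenerate subgraph, local algorithm, algorithmic threshold, random graph

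## I. Introduction

Repeatedly pruning the vertices of degree less than $K$ reduces a graph to its $K$-core. The attack problem asks how few vertices must be deleted beforehand for the pruning to consume everything. On random graphs it has been studied through spin glass models with pruning-time variables [1, 2] and through greedy algorithms [3, 4].

Zhou [5] replaced the pruning dynamics by a static packing of cycle-trees and derived the message-passing algorithm CTGA. Zhou and Zhou [6] extended this to a model with $H$ layers and an algorithm hCTGA, which has the best numerical performance we know of. These works leave three questions open. How small is a minimum attack set? How much is lost by restricting to cycle-tree packings? How well can any algorithm of this kind do?

In the present work we answer these questions at large degree with $K$ proportional to $\ln D$. The main change of strategy is to select the vertices to be *spared*, in the order in which they will later be pruned. Each new vertex must meet a quota on its edges to each earlier layer. The best quotas solve a convex problem, and the multipliers of that problem prove that no other local algorithm does better.

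## II. Minimum attack set

Let $G$ be a uniform regular random (RR) graph of degree $D$ on $N$ vertices, or an Erdős–Rényi (ER) graph with edge probability $D/N$. Write $L=\ln D$ and assume
$$K/L\to\kappa\in(0,\infty).$$
We let $N\to\infty$ first and $D\to\infty$ afterwards. "With high probability" (whp) refers to the first limit. We analyze RR graphs in the pairing model. At fixed $D$ this model is simple with probability bounded away from zero, so whp statements transfer. Integer roundings are omitted.

We call the complement $S$ of an attack set a *spared set*. A set is spared exactly when it has a *pruning order*, in which every vertex has fewer than $K$ later neighbors. Its *reduced size* $x$ is defined by
$$|S|=xLN/D,$$
so the relative attack size is $\rho=1-xL/D$.

An algorithm is *local* if it gives the vertices independent random labels and decides whether $v\in S$ from the labelled ball of radius $R$ around $v$, using one rule for all vertices. The rule and $R$ may depend arbitrarily on $D$ and $K$, but not on $N$. The output must be a spared set whp. Weak-Neighbor [4], CTGA and hCTGA are local when they are run with preset deletion thresholds for a bounded number of decimation steps, message updates and pruning sweeps, and the unpruned remainder is deleted.

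The closest rigorous results are as follows. Independent sets give $x\ge2-o(1)$ [7, 8], and a general degree bound gives $x\ge\kappa-o(1)$ [9]. A spared set has average degree below $2K$, so the first-moment estimate of Kang and McDiarmid [10] gives an upper bound on ER graphs. These bounds do not match. Local algorithms reach only $x=1$ for independent sets [11, 12], and on RR graphs also for $K=o(L)$ [13]. Schmidt, Pfister and Zdeborová [4] obtained upper bounds on $\rho$ by analyzing CoreHD [3], which repeatedly deletes a highest-degree vertex of the $K$-core.

To state our results, put $h(w)=1-w+w\ln w$ and
$$\Phi(\lambda,\mu)=\min_{0\le w\le1}\,[\lambda h(w)+\mu w]=\lambda\,(1-e^{-\mu/\lambda}),\tag{1}$$
with $\Phi(0,\mu)=0$. This function is concave and homogeneous of degree one. It is nondecreasing and 1-Lipschitz in each argument. For bounded measurable $\lambda,\mu:[0,1]\to[0,\infty)$ define
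$$J[\lambda,\mu]=\iint_{0<s<t<1}\Phi(\lambda(t),\mu(s))\,ds\,dt,\qquad x_{\rm loc}=\inf_{J[\lambda,\mu]>0}\frac{\int\lambda+\kappa\int\mu}{J[\lambda,\mu]}.\tag{2}$$
Define three more numbers of the form $\kappa e^y$, with $y$ the positive root of the indicated equation:
$$\begin{aligned}x_{\rm opt}:&\quad \sinh y-y=1/\kappa,\\ x_0:&\quad e^y-1-y-y^2/2=1/\kappa,\\ x_{\rm CT}:&\quad e^y-1-y=2/\kappa.\end{aligned}\tag{3}$$
The following statements hold whp in both ensembles.

**Theorem 1.** The minimum attack set has relative size $\rho_{\min}=1-(x_{\rm opt}+o(1))L/D$.

**Theorem 2.**

(a) For every $x<x_{\rm loc}$, QGA spares a set of reduced size $x-o(1)$. It is local, runs in time linear in the size of $G$, and uses a number of rounds depending only on $\kappa$ and $x$.

(b) No local algorithm exceeds reduced size $x_{\rm loc}+o(1)$.

(c) For every $\kappa$ we have $\kappa<x_0\le x_{\rm loc}<x_{\rm opt}$.

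**Theorem 3.**

(a) CoreHD spares a set of reduced size at most $\kappa+o(1)$.

(b) The occupied set of every cycle-tree packing of Ref. [5] has reduced size at most $x_{\rm CT}+o(1)$. Here $x_{\rm CT}<x_{\rm opt}$ for all $\kappa$, and $x_{\rm CT}<x_0$ for $\kappa\ge2/3$.

(c) For every $H$ there is $\kappa_H$ such that, for $\kappa\ge\kappa_H$, QGA spares more vertices than any $H$-layer packing of Ref. [6] occupies.

At $\kappa=1$, for example, the formulas give these values.

| | Reduced size |
|---|---|
| CoreHD | at most $1$ |
| Cycle-tree ground state | at most $x_{\rm CT}\approx4.51$ |
| QGA with explicit quotas | $x_0\approx4.80$ |
| Minimum attack | $x_{\rm opt}\approx5.64$ |

## III. Ordered packing model

We describe a spared set by the relative position $s\in[0,1]$ of each vertex in the pruning order. In a typical set of reduced size $x=\kappa e^y>\kappa$, the vertex at $s$ would have about $x(1-s)L$ later neighbors. Its forward edges must therefore be suppressed by the factor
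$$W(s)=\min\Bigl\{1,\frac{\kappa}{x(1-s)}\Bigr\}.\tag{4}$$
Substituting $t=x(1-s)$ gives
$$F(x)\equiv x\int_0^1(1-s)\,h(W(s))\,ds=\kappa(\sinh y-y),\tag{5}$$
$$F_0(x)\equiv x\int_0^1h(W(s))\,ds=\kappa(e^y-1-y-y^2/2).\tag{6}$$
The suppression costs $LF(x)$ per vertex in log-probability, while the choice of a vertex supplies entropy about $L$. We now prove that $F(x)=1$ is the true threshold.

### A. A weighted first-moment inequality

Let $G_\omega$, $\omega\in\Omega$, be a finite family of graphs on the same vertices. Either all of them equal one RR graph, or they are ER graphs coupled so that different vertex pairs are independent. Write $a\wedge b$ and $a\vee b$ for the minimum and maximum.

**Lemma 1.** Fix a constant $C$, a finite set of vertex types, a weight $\Lambda>0$ for each type, and symmetric functions $g_\omega\ge0$ of two types, all independent of $D$. Put $g=\sum_\omega g_\omega$. Whp, every set $U$ with $|U|\le CLN/D$ and every assignment of types to $U$ satisfy
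$$\sum_\omega\sum_{uv\in G_\omega[U]}g_\omega(u,v)+L\sum_{v\in U}\Lambda_v\ \ge\ \frac DN\sum_{\{u,v\}\subset U}\Phi\bigl(\Lambda_u\wedge\Lambda_v,\,g(u,v)\bigr)-O(N/D).\tag{7}$$
If $\Lambda\equiv1$, the functions $g_\omega$ may also be chosen separately for each typed set.

*Proof.* First take $\Lambda\equiv1$ and fix a typed set $U$. Let $X$ be the edge sum in (7), and let $Q=(D/N)\sum_{\{u,v\}}(1-e^{-g(u,v)})$.

For ER graphs, let $I_\omega$ indicate that a given pair is an edge of $G_\omega$. If $g>0$ on this pair, convexity gives
$$\mathbb E\,e^{-\sum_\omega g_\omega I_\omega}\le\sum_\omega\frac{g_\omega}{g}\,\mathbb E\,e^{-gI_\omega}=1-\frac DN(1-e^{-g}).$$
Hence $\mathbb E\,e^{Q-X}\le1$.

For RR graphs, visit the $D|U|$ half-edges at $U$ in a fixed order and reveal the partner of each one that is still unmatched. Each available partner has probability at least $1/(DN)$. Multiplying the conditional expectations gives $\mathbb E\,e^{Q'-X}\le1$. Here $Q'$ is the sum of $(1-e^{-g})/(DN)$ over those pairs of half-edges, at distinct vertices of $U$, that are both unmatched when the first is visited.

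Let $e(U)$ be the number of edges inside $U$. Only $e(U)$ half-edges are matched before their own visit, so $Q-Q'\le e(U)|U|/N$. Whp all nontrivial adjacency eigenvalues have modulus at most $2\sqrt{D-1}+1$ [14]. This gives $e(U)\le2\sqrt D\,|U|$ for all the sets considered, and so $Q-Q'\le N/D$ for large $D$.

Suppose there are $T$ types. By Markov's inequality, $Q-X$ (or $Q'-X$) exceeds $L|U|+(T+1)N/D$ with probability at most $D^{-|U|}e^{-(T+1)N/D}$. The sum over all typed sets is at most
$$(1+T/D)^Ne^{-(T+1)N/D}\le e^{-N/D}.$$
This proves (7) for $\Lambda\equiv1$.

For general weights, apply this case with the functions $g_\omega/(\Lambda_u\wedge\Lambda_v)$ to the sets $\{v\in U:\Lambda_v>\tau\}$, and integrate over $0<\tau<\max\Lambda$. ∎

Now let $S$ be a spared set of reduced size $x$, and let $\mu$ be a nonincreasing step function. Give the vertex at position $s$ the value $\mu_v=\mu(s)$. Charging each edge to its earlier endpoint gives
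$$\sum_{uv\in G[S]}\mu_u\vee\mu_v\le K\sum_{v\in S}\mu_v.\tag{8}$$
Lemma 1 with $\Lambda\equiv1$ yields $xJ[1,\mu]-\kappa\int\mu\le1+o(1)$. As $\mu$ approaches $-\ln W$, the left side tends to $F(x)$. Subsets of spared sets are spared, so no spared set exceeds reduced size $x_{\rm opt}+o(1)$.

### B. Existence of optimal packings

We follow Frieze's strategy [7] of combining a second-moment estimate with concentration. Consider ER graphs first. Fix $\kappa<x<x_{\rm opt}$ and $\epsilon>0$, and put $p=D/N$ and $n=xLN/D$. Split the vertices into $r$ equal layers, and consider the sets $S$ with $n/r$ vertices in each layer.

For $\kappa'<\kappa$ let
$$W_i=\min\Bigl\{1,\frac{\kappa' r}{x(r-i+1)}\Bigr\}.$$
Under the planted law $\mathbb P_S$, a pair inside $S$ with layers $i\le j$ is an edge with probability $W_ip$. All other pairs are unchanged. For $T\subset S$, let $R_T$ be the likelihood ratio of the planted law to the original law on the pairs inside $T$. Put $\mathcal K(T)=\mathbb E_S\ln R_T$.

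Since $F(x)<1$, we can choose $r$ large, $\kappa'$ close to $\kappa$ and $\eta\in(0,1/2)$ so that $\mathcal K(S)\le(1-2\eta)Ln$ for large $D$. Number $S$ by increasing layer. A pair $a<b$ contributes to $\mathcal K$ an amount $c_a\ge0$ that is nonincreasing in $a$. For $|T|=t$ it follows that
$$\mathcal K(T)\le\sum_{a\le t}(t-a)c_a\le\frac tn\sum_{a\le n}(n-a)c_a\le(1-2\eta)Lt.\tag{9}$$

Let $\mathcal A_S$ be the event that both of the following hold:

1. $R_T\le D^{(1-\eta)|T|}$ for all $T\subset S$.
2. At most $\epsilon n$ vertices of $S$ have $K$ or more neighbors in their own or later layers of $S$.

If $|T|\le n/(2x)$, condition 1 is automatic, because $W_i\le1$ implies $\ln R_T\le p|T|^2\le L|T|/2$. For larger $T$, the variable $\ln R_T$ is a sum of independent bounded terms with total variance $O(Ln)$. By (9) and Bernstein's inequality, the condition fails with probability $e^{-\Omega(Ln)}$, which outweighs the $2^n$ choices of $T$.

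In condition 2, each vertex has at most $\kappa'L$ such neighbors on average. It has $K$ or more with probability $O(1/L)$, by Chebyshev's inequality. Markov's inequality then gives $\mathbb P_S(\mathcal A_S)\ge1/2$ for large $D$.

Let $Z$ be the average of $R_S\mathbf 1_{\mathcal A_S}$ over $S$, so that $\mathbb EZ\ge1/2$. For $T=S\cap S'$, the product $R_SR_{S'}/R_T$ is a likelihood ratio and has mean one. Condition 1 therefore gives
$$\mathbb EZ^2\le\operatorname*{avg}_{S,S'}D^{(1-\eta)|S\cap S'|}\le\Bigl(1+\frac nND^{1-\eta}\Bigr)^n\le e^{xLD^{-\eta}n}.\tag{10}$$
The middle step bounds a hypergeometric exponential moment by the binomial one in each layer [15].

Let $Y$ be the size of the largest spared set. On $\mathcal A_S$, removing the exceptional vertices leaves a spared set. Hence
$$\mathbb P\bigl(Y\ge(1-\epsilon)n\bigr)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge\tfrac14e^{-xLD^{-\eta}n}.$$
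Changing the edges at one vertex changes $Y$ by at most one, and $Y\ge b$ is certified by the edges at $b$ vertices. For such a variable Talagrand's inequality [16, Theorem 7.7.1] states that $\mathbb P(Y\le b-t\sqrt b)\,\mathbb P(Y\ge b)\le e^{-t^2/4}$. Thus
$$\mathbb P\bigl(Y\le(1-2\epsilon)n\bigr)\le4e^{-(\epsilon^2/4-xLD^{-\eta})n},$$
which tends to zero for large $D$.

For RR graphs, fix a set $V'$ of $\gamma N$ vertices, with $\gamma$ small. For each half-edge at $V'$ in turn, ask successively whether it is paired with each later half-edge at $V'$, and then reveal its partner. At least $(1-2\gamma)DN$ half-edges outside $V'$ always remain unmatched. Every answer is therefore positive with conditional probability at most $1/[(1-2\gamma)DN]$.

So $G[V']$ can be coupled as a subgraph of an ER graph on $V'$ of mean degree $\gamma D/(1-2\gamma)$. The ER result supplies a spared set with $(1-2\gamma)(x_{\rm opt}-o(1))LN/D$ vertices. Letting $\gamma\to0$ completes the proof of Theorem 1. ∎

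## IV. Quota-guided attack

An optimal packing pays the cost of edge suppression on average over its vertices. In our algorithm each vertex pays for its edges to the vertices selected before it. The same principle underlies the incremental greedy procedure for submatrices of Gamarnik and Li [17].

Fix $x<x'<x_{\rm loc}$ and an integer $m$ with $x/m<\kappa(1-x/x')$. We need quotas $W_{ij}\in[0,1]$, $1\le i<j\le m$, such that
$$\frac{x'}m\sum_{j>i}W_{ij}\le\kappa\quad\text{for all }i,\qquad\frac{x'}m\sum_{i<j}h(W_{ij})\le1\quad\text{for all }j.\tag{11}$$
Such quotas exist. The constraints are convex, so otherwise the minimax theorem and (1) would give multipliers $\lambda_j,\mu_i\ge0$ with
$$\frac{x'}{m^2}\sum_{i<j}\Phi(\lambda_j,\mu_i)>\frac1m\sum_j\lambda_j+\frac\kappa m\sum_i\mu_i.$$
For the corresponding step functions the left side is at most $x'J[\lambda,\mu]$. This contradicts $x'<x_{\rm loc}$.

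When $x'\le x_0$ no optimization is needed. One may take
$$W_{ij}=\min\Bigl\{1,\frac{\kappa m}{x'(m-i)}\Bigr\},\tag{12}$$
since the second sum in (11) is then at most a lower Riemann sum of the integral (6).

Put $\sigma=xL/m$. For ER graphs let $n_1,\dots,n_{j-1}$ be independent Poisson variables of mean $\sigma$. For RR graphs let them be multinomial counts from $D-1$ trials, with probability $\sigma/D$ for each index. Define
$$P_j=\mathbb P(n_i\le W_{ij}\sigma\text{ for all }i<j),\qquad a_j=\frac{xL}{DP_j}.\tag{13}$$
Keep only the term $n_i=\lfloor W_{ij}\sigma\rfloor$ in $P_j$. Stirling's formula and (11) give
$$P_j\ge e^{-\sigma\sum_{i<j}h(W_{ij})-o(L)}\ge D^{-x/x'-o(1)}.$$
Hence $a_j\le1$ for large $D$. These parameters do not depend on the graph instance. The algorithm is:

1. Give every vertex an independent uniform round in $\{1,\dots,m\}$.
2. For $j=1,\dots,m$, consider each vertex of round $j$ that has at most $W_{ij}\sigma$ neighbors in $S_i$ for every $i<j$. Put it in $S_j$ with probability $a_j$.
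3. Discard every $u\in S_i$ with $K$ or more neighbors in $S_i\cup\dots\cup S_m$. Spare the rest of $\bigcup_iS_i$ and attack all other vertices.

The algorithm is local and inspects each edge a bounded number of times. Its output is a spared set on every graph, because increasing round is a pruning order.

To find the output size, we may work on the local limit of $G$, which is the $D$-regular tree or the Poisson tree. The size concentrates, since the neighborhoods of two random vertices are asymptotically independent.

In step 2 a vertex is influenced only through paths of strictly decreasing round. Consequently the branches at a vertex $v$ supply it with independent information, unaffected by $v$. By induction on $j$, a non-root vertex of round $j$ sees among its children exactly the counts used in (13). If its parent is ignored, it is accepted with probability $a_jP_j=xL/D$. Averaging over its round, it lies in $S_j$ with probability $\sigma/D$, which closes the induction.

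The root of the regular tree has one extra neighbor, which affects its decision with probability at most $xL/D$, independently of the others. Thus each $S_j$ has density $(1-o(1))\sigma/D$ in both ensembles.

It remains to bound the loss in step 3. Condition on the root $u$ lying in $S_i$ and on the rounds of its neighbors. Its neighbors of rounds $j\ge i$ are then accepted independently. For $j=i$ the acceptance probability is $xL/D$.

For $j>i$, the root uses up one unit of the quota for $S_i$. In both count distributions, lowering $n_i$ by one multiplies the probability of an allowed count vector by at most $(1+O(L/D))\,n_i/\sigma\le(1+o(1))W_{ij}$. The acceptance probability is therefore at most $(1+o(1))W_{ij}\,xL/D$.

By Chernoff's bound, $u$ has at most $(1+D^{-1/3})D/m$ neighbors of each round, except with probability $o(1/D)$. This exception remains $o(1)$ after conditioning on $u\in S_i$. Outside it, the count in step 3 is a sum of independent indicators with mean at most
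$$(1+o(1))\,\sigma\Bigl(1+\sum_{j>i}W_{ij}\Bigr)\le(1+o(1))\Bigl(\frac xm+\frac{\kappa x}{x'}\Bigr)L.$$
This is below $K$ by a positive multiple of $L$. By Chebyshev's inequality, step 3 discards a fraction $o(1)$ of each layer. This proves Theorem 2(a). ∎

For Theorem 2(c), take $x=x_0$ and insert $w=W(s)$ in (1). Since $x(1-s)W(s)\le\kappa$ and $F_0(x_0)=1$, we obtain $x_0J[\lambda,\mu]\le\int\lambda+\kappa\int\mu$. Hence $x_0\le x_{\rm loc}$.

Next take $x=x_{\rm opt}=\kappa e^y$, $\lambda\equiv1$ and $\mu=-\ln W$. Then $xJ-\int\lambda-\kappa\int\mu=0$. Increase $\lambda$ by $\epsilon$ on $t>1-\kappa/x$. Because $\partial_\lambda\Phi=h(e^{-\mu/\lambda})$, the derivative of this expression at $\epsilon=0$ is
$$\frac\kappa x\,[F_0(x)-1]=\frac{\kappa^2}x\,(\cosh y-1-y^2/2)>0.$$
Hence $x_{\rm loc}<x_{\rm opt}$. ∎

## V. Optimality among local algorithms

We run an arbitrary local algorithm on many correlated inputs and apply Lemma 1 to all the outputs together. Correlated runs were used for independent sets by Gamarnik and Sudan [11] and by Rahman and Virág [12]. Arranging them in a tree is the idea of Huang and Sellke [18], applied to online algorithms in Refs. [19, 20]. Two further steps are needed here. The pruning order need not be the order of selection, and a local algorithm need not select its vertices in any order.

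### A. The best order of selection

**Lemma 2.** Let $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$ be nonnegative. Let $\lambda^\uparrow$ and $\mu^\downarrow$ be their increasing and decreasing rearrangements. Then
$$\sum_{s<t}\Phi(\lambda_t,\mu_s)\le\sum_{s<t}\Phi(\lambda_t^\uparrow,\mu_s^\downarrow)\le\sum_{s<t}\Phi(\lambda_s\vee\lambda_t,\ \mu_s\vee\mu_t).\tag{14}$$

*Proof.* We have $\Phi(\lambda,\mu)=\int_0^\lambda\int_0^\mu(b/a^2)e^{-b/a}\,db\,da$, with a nonnegative integrand. So it suffices to replace $\Phi$ by the indicator of $\{\lambda>a,\ \mu>b\}$. Put $A=\{t:\lambda_t>a\}$ and $B=\{s:\mu_s>b\}$.

The first sum counts the pairs $s<t$ with $s\in B$ and $t\in A$. For given $|A|$ and $|B|$, it is largest when $B$ is an initial segment and $A$ a final segment.

The last sum counts the pairs that meet both sets, and equals
$$\binom n2-\binom{n-|A|}2-\binom{n-|B|}2+\binom{n-|A\cup B|}2.$$
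This is smallest when $|A\cup B|$ is largest. The same two segments achieve that, and for them the first and last sums agree. ∎

By the first inequality and the Lipschitz property of $\Phi$, we may restrict (2) to step functions with equal steps, with $\lambda$ positive and nondecreasing and $\mu$ nonincreasing.

Suppose that Theorem 2(b) fails. Then for some $x>x_{\rm loc}$ and arbitrarily large $D$, a local algorithm reaches reduced size at least $x$. After independent thinning, its output has limiting density exactly $\alpha=xL/D$. Fix step functions as above with
$$xJ[\lambda,\mu]>\int\lambda+\kappa\int\mu.\tag{15}$$

### B. A tree of correlated runs

The *input variables* are the vertex labels and, for ER graphs, also the edge indicators. An RR graph is kept the same in all runs. Give each input variable an independent uniform time in $[0,1]$.

Let $v$ be a uniform vertex. Let $p(\tau)$ be the probability that $v\in S$, conditional on $v$, on all the times, on the variables with time at most $\tau$, and on the graph in the RR case. This is a martingale in $\tau$.

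The function $c(\tau)=\mathbb E\,p(\tau)^2/\mathbb P(v\in S)$ is a nondecreasing polynomial on $[0,1]$ with $c(1)=1$. Also $c(0)\to\alpha$ as $N\to\infty$. For ER graphs this follows from symmetry, and for RR graphs it holds because almost all balls are the same tree. Fix a large integer $m$, and take $D$ so large that $\alpha<1/m$. Choose $0=\tau_0<\dots<\tau_m=1$ with $c(\tau_i)-c(\tau_{i-1})\le1/m$.

Put $k=m^3+1$ and $\Omega=\{1,\dots,k\}^m$. For a variable whose time lies in $(\tau_{i-1},\tau_i]$, make an independent copy for each prefix $(\omega_1,\dots,\omega_i)$. Every $\omega\in\Omega$ then specifies a full input, with graph $G_\omega$ and output $S_\omega$. Define the *pattern* of a vertex by
$$A_v=\{\omega\in\Omega:v\in S_\omega\}.$$

**Lemma 3.** Fix $\omega$. Let $A$ and $B$ be independent samples of the pattern of a uniform vertex, each conditioned to contain $\omega$. Then
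$$\mathbb E\,\frac{|A\cap B|}{|A|\vee|B|}\le\frac8m.\tag{16}$$

*Proof.* Let $\Omega_i$ be the set of indices whose longest common prefix with $\omega$ has length $i$. Then $|\Omega_i|\le k^{m-i}$. For the sample $A$, let $p_i=p(\tau_i)$ along the run $\omega$, and put $p_{-1}=0$. Given that run, each element of $\Omega_i$ belongs to $A$ with probability $p_i$.

Write $\mathbb E^*$ for expectation conditional on $\omega\in A$. For $i\ge1$ the martingale property gives
$$\mathbb E^*[p_i;\,p_{i-1}<1/m]=\frac{\mathbb E[(p_i-p_{i-1})^2+p_{i-1}^2;\ p_{i-1}<1/m]}{\mathbb P(v\in S)}\le\frac2m.\tag{17}$$
For $i=0$ the left side equals $c(0)$, so the bound still holds.

Split $A\cap B$ among the sets $\Omega_i$. For the levels with $p_{i-1}<1/m$, use the denominator $|B|$. By independence and (17), their total expected contribution is at most
$$\frac2m\sum_i\mathbb E\,\frac{|B\cap\Omega_i|}{|B|}=\frac2m.$$

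For a level with $p_{i-1}\ge1/m$, put $Y=|A\cap\Omega_{i-1}|/k^{m-i}$. Given the run $\omega$, this is a sum of $k-1$ independent variables in $[0,1]$, one for each subtree. Its mean is at least $m^2$, so $Y\ge m^2/2$ except with probability $4/m^2$. The contribution of level $i$ is at most $|A\cap\Omega_i|/|A|\le1\wedge Y^{-1}$, whose mean is at most $6/m^2$. Summing over $1\le i\le m$ proves (16). ∎

### C. Proof of Theorem 2(b)

A pattern is determined by a bounded ball in the union of the graphs $G_\omega$, and this union has mean degree bounded in $N$. The empirical frequencies of the patterns therefore concentrate. In particular $|S_\omega|=n+o(N)$ with $n=\alpha N$, and (16) holds up to $o(1)$ as an average over the pairs in $S_\omega$.

Let $U=\bigcup_\omega S_\omega$. List $U$ by decreasing $|A_v|$, breaking ties at random. By the symmetry of $\Omega$, every initial segment of this list contains the same fraction of each $S_\omega$, up to $o(1)$. We can therefore assign the values of $\lambda$ along the list so that:

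- $|A_u|>|A_v|$ implies $\lambda_u\le\lambda_v$;
- in each $S_\omega$ the values $\lambda_v$ have the distribution of $\lambda$, up to $o(1)$.

Assign $\mu_v^\omega$ according to a pruning order of $S_\omega$, as in (8). Set
$$\Lambda_v=\lambda_v|A_v|,\qquad g_\omega(u,v)=(\mu_u^\omega\vee\mu_v^\omega)\,\mathbf 1\{u,v\in S_\omega\}.$$
The data $(A_v,\lambda_v,(\mu_v^\omega)_\omega)$ range over a finite set that does not depend on $D$ or on the algorithm. So Lemma 1 applies. By (8), the left side of (7) is at most
$$|\Omega|\,nL\Bigl(\kappa\int\mu+\int\lambda+o(1)\Bigr).\tag{18}$$

For a pair with $q=|A_u\cap A_v|>0$, concavity and homogeneity give
$$\Phi\bigl(\Lambda_u\wedge\Lambda_v,\,g(u,v)\bigr)\ge\sum_{\omega\in A_u\cap A_v}\Phi\Bigl(\frac{\Lambda_u\wedge\Lambda_v}q,\ \mu_u^\omega\vee\mu_v^\omega\Bigr).\tag{19}$$
Call the pair *good* if $q/(|A_u|\vee|A_v|)\le\lambda_{\min}/\lambda_{\max}$. A good pair satisfies
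$$(\Lambda_u\wedge\Lambda_v)/q\ge\lambda_u\vee\lambda_v.$$
Indeed, if $|A_u|>|A_v|$, then $\Lambda_u/q\ge\lambda_{\max}$ and $\Lambda_v/q\ge\lambda_v\ge\lambda_u$. If $|A_u|=|A_v|$, both ratios are at least $\lambda_{\max}$.

By Lemma 3 and Markov's inequality, only a fraction $O(1/m)$ of the pairs in each $S_\omega$ are not good. The implied constant depends only on $\lambda$. Also $0\le\Phi\le\mu_{\max}$ in every term on the right of (19). Apply the second inequality of (14) within each $S_\omega$. The right side of (7) is then at least
$$|\Omega|\,\frac DN\,n^2\bigl(J[\lambda,\mu]-O(1/m)\bigr)-O_m(N/D).$$
Compare this with (18) and divide by $|\Omega|nL$. Letting $D\to\infty$ and then $m\to\infty$ gives $xJ[\lambda,\mu]\le\int\lambda+\kappa\int\mu$. This contradicts (15). ∎

## VI. Comparison with earlier attacks

### A. CoreHD

We use the continuous-time construction of Janson and Luczak [21]. For ER graphs we first condition on the degrees. Give each half-edge an independent exponential lifetime of mean one. To remove a vertex, kill its living half-edges one at a time, and pair each with the next half-edge that dies spontaneously. CoreHD and the pruning rule consult only the current degrees, so this generates the correct process.

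Let $X_v(\tau)$ count the half-edges of $v$ whose lifetimes exceed $\tau$. This is the degree of $v$ as long as $v$ is present. Each spontaneous death removes two half-edges, so whp $DNe^{-2\tau}+o(N)$ are alive at time $\tau$.

Choose $\tau'$ and $\tau''$ with $De^{-\tau'}=L^2$ and $De^{-\tau''}=(1+\epsilon)K$. By Chernoff's bound, all but $o(N/D)$ vertices have $X_v(\tau')\ge(1-L^{-1/3})L^2$. None of these has been pruned by time $\tau'$. Counting half-edges shows that at most $2L^2N/D$ of them are still present.

Given the past, each of those present has $X_v(\tau'')<K$ with probability at most $D^{-c}$, independently, where $c=c(\epsilon,\kappa)>0$. So, with $o(N/D)$ exceptions, every spared vertex is present at time $\tau''$ with degree at least $K$. There are at most
$$DNe^{-2\tau''}/K+o(N)=(1+\epsilon)^2KN/D+o(N)$$
such vertices. Letting $\epsilon\to0$ proves Theorem 3(a). ∎

### B. Cycle-tree packings

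We use only two properties of an $H$-layer packing [6], the case $H=1$ being the model of Ref. [5]:

- An occupied vertex points to at most one neighbor, which lies in its own layer.
- It has at most $K-1$ neighbors in the same or higher layers that do not point to it.

Thus the vertices of a layer have on average at most $K$ neighbors in the same or higher layers. The same count applies within any subset, so the occupied set has no $(K+1)$-core. By Theorem 1 its reduced size $x$ is at most $x_{\rm opt}+o(1)$. We may assume $x>\kappa$.

Number the layers from the highest down. Let $\Delta_j$ be their reduced sizes and put $t_j=\Delta_1+\dots+\Delta_j$. In Lemma 1 take $\Lambda\equiv1$, with $g=2\mu_j$ inside layer $j$ and $g=\mu_j$ between layer $j$ and the higher layers. For bounded $\mu_j\ge0$ we obtain
$$\sum_j\Bigl[\tfrac12\Delta_j^2(1-e^{-2\mu_j})+\Delta_jt_{j-1}(1-e^{-\mu_j})-\kappa\mu_j\Delta_j\Bigr]\le x+o(1).\tag{20}$$

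For $H=1$, put $x=\kappa e^y$ and $\mu_1=y/2$. Then (20) reads $e^y-1-y\le2/\kappa+o(1)$, which is the average-degree bound of Ref. [10]. Hence $x\le x_{\rm CT}+o(1)$. Since
$$(e^y-1-y)-2(\sinh y-y)=e^{-y}-1+y>0,$$
we have $x_{\rm CT}<x_{\rm opt}$.

Now let $\kappa\ge2/3$, $y_*=\sqrt{2/\kappa}\le\sqrt3$ and $x_0=\kappa e^{y_0}$. The ratio $(e^y-1-y)/y^2$ increases with $y$. It is below one at $\sqrt3$, because $e^{\sqrt3}<5.7<4+\sqrt3$. Therefore $e^{y_*}-1-y_*-y_*^2/2<1/\kappa$, which means $y_0>y_*$. It follows that
$$e^{y_0}-1-y_0=1/\kappa+y_0^2/2>2/\kappa.$$
So $x_0>x_{\rm CT}$, which proves Theorem 3(b).

For general $H$, put $b_j=(t_j-\kappa)\vee0$ and $z=b_H=x-\kappa$. In (20) use $1-e^{-a}\ge a-a^2/2$, with $\mu_j=b_j/(t_j+\Delta_j)$ on each nonempty layer. This gives
$$\sum_j\frac{\Delta_jb_j^2}{t_j+\Delta_j}\le2x+o(1).$$
Because $\Delta_j\ge b_j-b_{j-1}$, we have $\Delta_j/(t_j+\Delta_j)\ge(b_j-b_{j-1})/(x+z)$. For $0\le a\le b$, the Cauchy–Schwarz inequality gives
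$$b^2(b-a)-\frac{b^3-a^3}3=\frac{(b-a)^2(2b+a)}3\ge\frac{(b-a)^2(a+b)}2\ge\Bigl(\int_a^b\sqrt t\,dt\Bigr)^2.$$
Sum this over the $H$ intervals $[b_{j-1},b_j]$ and use Cauchy–Schwarz again. We find $\sum_jb_j^2(b_j-b_{j-1})\ge z^3/3+4z^3/(9H)$, and so
$$\Bigl(1+\frac4{3H}\Bigr)z^3\le6x(x+z)+o(1).\tag{21}$$

As $\kappa\to\infty$, Eq. (3) shows that $x_0-\kappa$ and $x_{\rm opt}-\kappa$ are both asymptotic to $(6\kappa^2)^{1/3}$. The right side of (21) is then asymptotic to $6\kappa^2$. An $H$-layer packing therefore achieves asymptotically at most the fraction $(1+4/(3H))^{-1/3}<1$ of the gain $x_0-\kappa$ achieved by QGA. This proves Theorem 3(c). ∎

## VII. Outlook

For $K$ proportional to $\ln D$, the attack problem has two distinct thresholds. Spared sets exist up to $x_{\rm opt}$, and local algorithms reach exactly $x_{\rm loc}$. The second threshold is attained by counting neighbors, without belief propagation. For large $\kappa$, the explicit quotas (12) already capture the whole leading gain $(6\kappa^2)^{1/3}$, which no fixed number of cycle-tree layers can do.

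These results are asymptotic in $D$. We report no simulations and claim no better number for small benchmarks such as $D=7$, $K=3$. CTGA and hCTGA recompute their marginals after pruning, so their outputs need not be configurations of their models. Theorem 3 shows a strict improvement over those models in the stated ranges of $\kappa$. Theorem 2 shows that the bounded-round versions of the algorithms cannot beat QGA to leading order, but it does not decide whether they tie with it. Nor does it cover algorithms whose number of rounds grows with $N$.

It would be useful to solve (2) in closed form, and to learn whether quota-based selection combined with belief propagation helps at small degree.
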